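# A short proof of the competitive guarantees for online allocation under partially predictable demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang, Jaillet and Manshadi proved competitive guarantees for two algorithms, one non-adaptive and one adaptive, that sell a single resource when a random part of an adversarial arrival sequence is shuffled. We give short, self-contained proofs of both guarantees, for the same algorithms and with smaller error terms. The only outside tool is Kolmogorov's maximal inequality. The error for the non-adaptive algorithm falls from order $\sqrt{(\log n)/b}$ to order $1/\sqrt b$, where $b$ is the inventory and $n$ the horizon. This order is exact for that algorithm.

## 1. Setting and results

### The model

A seller has $b$ units and $n\ge b\ge1$ periods. Fix $a,p\in(0,1)$, and write $q=1-p$ and $[t]=\{1,\dots,t\}$. An adversary chooses a sequence of $n$ *entries*, which we name by their initial positions. Each entry is a *high* customer worth $1$, a *low* customer worth $a$, or empty.

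Each entry joins a set $S$ independently with probability $p$. The entries in $S$ are permuted uniformly at random among the positions in $S$, and the others stay in place. The resulting sequence arrives one entry per period. On arrival, each customer is either sold one unit or rejected for good.

Let $n_1,n_2$ be the numbers of high and low customers, and let $o_1(t),o_2(t)$ be the numbers arriving in the first $t$ periods. Put
$$h=\min\{n_1,b\},\qquad m=\min\{n_1+n_2,b\}.$$
The offline optimum sells $m$ units, $h$ of them to high customers, so
$$\mathrm{OPT}=(1-a)h+am .$$
An algorithm is *$\gamma$-competitive* if $\mathbb E[\mathrm{ALG}]\ge\gamma\,\mathrm{OPT}$ for every initial sequence. Whenever a period $t$ is under discussion, $\lambda$ means $t/n$.

### The algorithms

The model and both algorithms are from [HJM]. Both algorithms accept every high customer while stock remains. While stock remains, they treat a low customer in period $t$ as follows.

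**Algorithm 1.** Put $\theta=\frac{1-p}{2-a}$ and $\rho=p+\theta$, so that $\theta=\frac{1-\rho}{1-a}$. Accept by the *evolving rule* if the earlier high sales and evolving-rule sales together number fewer than $\lfloor p\lambda b\rfloor$. Failing that, accept by the *fixed rule* if that rule has made fewer than $\lfloor\theta b\rfloor$ sales. Otherwise reject.

**Algorithm 2**, with parameter $c\in[0,1)$. Put $\phi=\frac{1-c}{1-a}$ and
$$U_\lambda(x)=\min\left\{\frac{x}{p\lambda},\ \frac{x+q(1-\lambda)n}{q+p\lambda}\right\}.$$
If $t<\phi b$, set $u_1=u_{12}=b$. Otherwise set $u_1=U_\lambda(o_1(t))$ and $u_{12}=U_\lambda(o_1(t)+o_2(t))$. Accept exactly when $u_{12}<b$ or the number of earlier low sales is at most $\phi b+c(b-u_1)^+$.

The guarantee for Algorithm 2 involves the value $c^*$ of the program (MP1) of [HJM], which we restate. Call a real tuple $(\lambda,x_1,x_2,\eta_1,\eta_2)$ *feasible* if
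$$
\begin{gathered}
0<\lambda\le1,\qquad 0\le\eta_j\le x_j\ \ (j=1,2),\qquad x_1\le b,\\
\eta_1+\eta_2\le\lambda n,\qquad (x_1-\eta_1)+(x_2-\eta_2)\le(1-\lambda)n,
\end{gathered}\tag{1}
$$
and if, with $f_j=q\eta_j+p\lambda x_j$,
$$U_\lambda(f_1+f_2)\ge b.\tag{2}$$
The remaining constraint of (MP1), $x_1+x_2\le n$, follows from (1). The value $c^*$ is the infimum, over feasible tuples, of
$$\frac{x_1+a\left(x_2-f_2+\frac b{1-a}\right)}{(1-a)x_1+a\min\{x_1+x_2,b\}+\frac{a^2b}{1-a}+a\min\{U_\lambda(f_1),b\}}.$$
Clear the denominator and use $\min\{u,b\}=b-(b-u)^+$. This shows that $c\le c^*$ if and only if every feasible tuple satisfies
$$x_1+a\big[\phi b+c\,(b-U_\lambda(f_1))^++x_2-f_2\big]\ \ge\ c\,\big[(1-a)x_1+a\min\{x_1+x_2,b\}\big].\tag{3}$$

### Previous results

For fully adversarial arrivals, Ball and Queyranne [BQ] showed that the optimal ratio is $1/(2-a)$. The two main theorems of Hwang, Jaillet and Manshadi [HJM, Theorems 1 and 2], stated for $n\ge3$, give the ratios
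$$\rho-O\!\left(\frac1{a(1-p)p}\sqrt{\frac{\log n}{b}}\right)\qquad\text{and}\qquad c-O\!\left(\frac1{(1-c)^2ap^{3/2}}\sqrt{\frac{n^2\log n}{b^3}}\right).$$
The first is for Algorithm 1. The second is for Algorithm 2 with $c\le c^*$ and $c<1$. They also show that no online algorithm has ratio above $\rho+O(pb^2/n)$.

I know of no other proof of these two theorems. In the arXiv version of [HJM], both rest on a concentration lemma, derived from binomial and hypergeometric tail bounds through five auxiliary lemmas. The first theorem then takes seven more lemmas, and the second takes nine.

### What is new

**Theorem 1.** *Algorithm 1 has competitive ratio at least*
$$p+\frac{1-p}{2-a}-\frac{17}{a\sqrt{(1-p)\,b}}.$$

**Theorem 2.** *For every $c\in[0,1)$ with $c\le c^*$, Algorithm 2 has competitive ratio at least*
$$c-\frac{31\,n}{a\,p\,(1-c)^{3/2}\,b^{3/2}}.$$

These imply both theorems of [HJM] over their full range of parameters. They remove the factor $\sqrt{\log n}$ and improve the dependence on $p$ and $c$. With the upper bound quoted above, Theorem 1 shows that for fixed $a,p$, Algorithm 1 is asymptotically optimal whenever $b\to\infty$ and $b=o(\sqrt n)$. The earlier analysis also required $b/\log n\to\infty$.

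The main contribution is the proof, which has three simplifications.

1. **One identity handles both layers of randomness.** After centering, the deviation of an arrival count is a sum of two processes, each built from independent terms.
2. **There is no good event.** On every sample path, the shortfall in revenue is at most linear in a single deviation $D$, so we just take expectations. Instances with few customers of one type need no separate treatment.
3. **We count all sales together.** For Algorithm 1, counting total sales at the last rejection replaces the inductions and the comparisons between modified instances in [HJM].

Several ideas are retained from [HJM]: the deterministic approximation $F$ below, the split according to whether stock runs out, truncating demand, and examining the last low sale. For Algorithm 2, we also follow them in examining the last rejection and adding fictitious demand.

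## 2. One maximal inequality

Let $T_k$ be the partial sums of finitely many independent mean-zero variables with total variance $\sigma^2$. Kolmogorov's inequality states that $\mathbb P(\max_k|T_k|\ge x)\le\sigma^2/x^2$. Integrating gives
$$\mathbb E\max_k|T_k|\le\int_0^\infty\min\{1,\sigma^2/x^2\}\,dx=2\sigma.\tag{4}$$

For a fixed set $C\subseteq[n]$ of entries, let $N_C(t)$ be the number of them that arrive in the first $t$ periods, and put
$$F_C(t)=q\,|C\cap[t]|+p\lambda|C|.$$

**Lemma.** $\ \mathbb E\max_t|N_C(t)-F_C(t)|\le5\sqrt{|C|}$.

*Proof.* Give the entries independent uniform keys $Z_1,\dots,Z_n\in[0,1]$. Let $S=\{i:Z_i\le p\}$, and let the entries of $S$ fill the positions of $S$ in increasing order of key. Given $S$, this order is uniform, so we have generated the model.

Fix $t$. The entries arriving by period $t$ are the unmoved ones, $\{i\le t:Z_i>p\}$, together with the $|S\cap[t]|$ entries of smallest key. Almost surely the latter set equals $\{i:Z_i\le z\}$ for some random $z\in[0,p]$.

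Give entry $i$ the weight $w_i=\mathbf 1\{i\in C\}-|C|/n$. Then $\sum_iw_i=0$ and $\sum_iw_i^2\le|C|$. The first $t$ arrivals have total weight $N_C(t)-\lambda|C|$, while $q\sum_{i\le t}w_i=F_C(t)-\lambda|C|$. Subtracting, and using $z\sum_iw_i=0$, gives
$$N_C(t)-F_C(t)=\underbrace{\sum_{i\le t}w_i\big(\mathbf 1\{Z_i>p\}-q\big)}_{A(t)}+\underbrace{\sum_{i\le n}w_i\big(\mathbf 1\{Z_i\le z\}-z\big)}_{B(z)}.$$
We bound $B$ uniformly in $z$, so we need no information about $z$.

By (4), $\mathbb E\max_t|A(t)|\le2\sqrt{pq|C|}\le\sqrt{|C|}$.

For $B$, take an independent copy $(Z_i')$ of the keys and independent uniform signs $\varepsilon_i$. Then
$$
\begin{aligned}
\mathbb E\sup_z|B(z)|&\le\mathbb E\sup_z\Big|\sum_iw_i\big(\mathbf 1\{Z_i\le z\}-\mathbf 1\{Z'_i\le z\}\big)\Big|\\
&\le2\,\mathbb E\sup_z\Big|\sum_i\varepsilon_iw_i\mathbf 1\{Z_i\le z\}\Big|.
\end{aligned}
$$
The first step is Jensen's inequality. For the second, swapping $Z_i$ and $Z_i'$ preserves the joint law and negates the $i$th term, so we may insert the signs and apply the triangle inequality.

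Given the keys, the last sums are the partial sums of the independent variables $\varepsilon_iw_i$, taken in key order. Hence (4) gives $\mathbb E\sup_z|B(z)|\le4\sqrt{|C|}$. ∎

The argument for $B$ is the standard symmetrization [vdVW, §2.3]. The resulting bound is a form of Garsia's maximal inequality for randomly permuted sums; see [PS].

## 3. Common setup

Put $\ell=\min\{n_2,b\}$. Before the shuffle, fix a set $H$ of $h$ high customers and a set $L$ of $\ell$ low customers, and let $G=H\cup L$. Then $h,\ell\le m\le|G|$. If $m<b$, then $G$ contains every customer and $|G|=m$. Define
$$D=\max_t|N_H(t)-F_H(t)|+\max_t|N_L(t)-F_L(t)|.$$
Both $N$ and $F$ are additive over disjoint sets, so $|N_C(t)-F_C(t)|\le D$ for all $t$ and all $C\in\{H,L,G\}$. By the Lemma,
$$\mathbb E D\le10\sqrt m.\tag{5}$$

Let $y$ be the total number of low sales. If stock runs out, then $m=b$, $\mathrm{OPT}=b-(1-a)(b-h)$ and $\mathrm{ALG}=b-(1-a)y$. So in that case, for any $\gamma\in[0,1]$ and $r\ge0$,
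$$y\le\tfrac{1-\gamma}{1-a}\,b+\gamma(b-h)+r\quad\Longrightarrow\quad\mathrm{ALG}\ge\gamma\,\mathrm{OPT}-r.\tag{6}$$

## 4. Proof of Theorem 1

If $m\le\theta b$, there are at most $\lfloor\theta b\rfloor<b$ customers and all are accepted. So assume $m>\theta b$. We show that on every sample path,
$$\mathrm{ALG}\ge\rho\,\mathrm{OPT}-D-2.\tag{7}$$

**Stock runs out.** Let $e$ be the number of evolving-rule sales. If $e>0$, let $t$ be the period of the last one. All earlier high customers were accepted, so $e+o_1(t)\le p\lambda b$. Since $o_1(t)\ge N_H(t)\ge p\lambda h-D$,
$$e\le p\lambda(b-h)+D\le\rho(b-h)+D.$$
The final bound also holds if $e=0$. Hence $y\le\theta b+\rho(b-h)+D$, and (6) with $\gamma=\rho$ gives (7).

**Stock does not run out.** If nobody is rejected, then $\mathrm{ALG}=\mathrm{OPT}$. Otherwise let $t$ be the period of the last rejection. Both rules failed at $t$, so at least $\lfloor\theta b\rfloor+\lfloor p\lambda b\rfloor$ units had been sold. Every later customer is accepted, and the number of later customers is at least
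$$|G|-N_G(t)\ \ge\ |G|-F_G(t)-D\ \ge\ p(1-\lambda)|G|-D.$$
Since $b\ge m$ and $|G|\ge m$, the total number $s$ of sales satisfies
$$s\ge\theta b+p\lambda b+p(1-\lambda)|G|-D-2\ \ge\ \rho m-D-2.$$
All high customers are accepted, so $\mathrm{ALG}=(1-a)h+as$. This gives (7).

**Taking expectations.** By (5), $m>\theta b$ and $\mathrm{OPT}\ge am$,
$$\mathbb E[D+2]\le12\sqrt m\le\frac{12}{a\sqrt{\theta b}}\,\mathrm{OPT}.$$
The theorem follows because $\theta\ge(1-p)/2$ and $12\sqrt2<17$. ∎

## 5. Proof of Theorem 2

If $m\le\phi b$, the number of low sales never exceeds $\phi b$, so everyone is accepted while stock remains. If $m<b$, this is optimal. If $m=b$, then $\phi\ge1$, which means $c\le a$, and $\mathrm{ALG}\ge ab\ge c\,\mathrm{OPT}$.

So assume $m>\phi b$, and put $K=n/(p\phi b)>1$. We show that on every sample path,
$$\mathrm{ALG}\ge c\,\mathrm{OPT}-3KD-1.\tag{8}$$

We use two properties of $U_\lambda$. Each holds for both linear functions in its definition, and hence for their minimum.

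- **(U1)** $U_\lambda$ is increasing, with slope at most $1/(p\lambda)$. This is at most $K$ when $t\ge\phi b$.
- **(U2)** If $\eta\ge0$ and $x-\eta\le(1-\lambda)n$, then $U_\lambda(q\eta+p\lambda x)\ge x$. In particular, $U_\lambda(F_C(t))\ge|C|$.

**Stock runs out.** By (6) with $\gamma=c$, it suffices to prove
$$y\le\phi b+c(b-h)+KD+1.\tag{9}$$
We may assume $y>\phi b$, so the last low sale occurs in a period $t>\phi b$. In that period, (U1) and (U2) give
$$u_1\ge U_\lambda(F_H(t)-D)\ge h-KD,\qquad u_{12}\ge U_\lambda(F_G(t)-D)\ge h+\ell-KD.$$
If $u_{12}<b$, then $y\le\ell<b-h+KD$. This implies (9), because $(1-c)(b-h)\le\phi b$. Otherwise the sale required $y-1\le\phi b+c(b-u_1)^+$, which also implies (9).

**Stock does not run out.** All high customers are accepted, so $H$ contains them all and $\mathrm{ALG}=h+ay$. If nobody is rejected, then $\mathrm{ALG}=\mathrm{OPT}$.

Otherwise let $t$ be the period of the last rejection. In that period $u_{12}\ge b$, and more than $\phi b+c(b-u_1)^+$ low sales had been made. In particular $t>\phi b$, so (U1) gives
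$$u_1=U_\lambda(N_H(t))\le U_\lambda(F_H(t))+KD.$$
At least $\ell-F_L(t)-D$ low customers arrive later, and all are accepted. Since $D\le KD$,
$$y\ge\phi b+c\,\big(b-U_\lambda(F_H(t))\big)^++\ell-F_L(t)-2KD.\tag{10}$$

To compare (10) with (3), we build a feasible tuple. Spread
$$\xi=\min\{KD,\ b-m\}$$
units of fictitious low demand over the initial positions outside $G$, at most one unit per position, with fractions allowed. There is room, because $\xi>0$ implies $|G|+\xi=m+\xi\le b\le n$. Let $\xi'$ be the amount placed in $[t]$, and set
$$x_1=h,\qquad\eta_1=|H\cap[t]|,\qquad x_2=\ell+\xi,\qquad\eta_2=|L\cap[t]|+\xi'.$$
The constraints (1) hold because $h\le b$ and each position carries at most one unit. Also
$$f_1=F_H(t),\qquad f_2\ge F_L(t)+p\lambda\xi.$$
Constraint (2) holds for either value of $\xi$:

- If $\xi=b-m$, then (U2) gives $U_\lambda(f_1+f_2)\ge x_1+x_2\ge m+\xi=b$.
- If $\xi=KD<b-m$, then $G$ contains every customer and $p\lambda\xi\ge D$. So $f_1+f_2\ge F_G(t)+D\ge o_1(t)+o_2(t)$, and hence $U_\lambda(f_1+f_2)\ge u_{12}\ge b$.

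Since $c\le c^*$, inequality (3) applies to this tuple. Its right side is at least $c\,\mathrm{OPT}$. By (10), its left side is at most
$$h+a(y+2KD+\xi)\le\mathrm{ALG}+3KD.$$
This proves (8).

**Taking expectations.** By (5), $m>\phi b$ and $\mathrm{OPT}\ge am$,
$$\mathbb E[3KD+1]\le31K\sqrt m\le\frac{31K}{a\sqrt{\phi b}}\,\mathrm{OPT}=\frac{31\,n}{ap\,(\phi b)^{3/2}}\,\mathrm{OPT}.$$
The theorem follows because $\phi\ge1-c$. ∎

## 6. Two complements

Neither result in this section is used above. The first recovers the lower bounds on $c^*$ in [HJM, Proposition 1]. Its main part is the sales count of Section 4.

**Proposition 3.** *We have $c^*\ge\rho$. If $b=n$, then $c^*\ge1$.*

*Proof.* We check (3) for $c=\rho$, where $\phi=\theta$. Every feasible tuple satisfies
$$\rho\,(b-U_\lambda(f_1))^+\ge p\lambda\,(b-U_\lambda(f_1))\ge p\lambda b-f_1,\qquad x_j-f_j\ge p(1-\lambda)x_j.$$
So the left side of (3) is at least
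$$(1-a)x_1+a\big[\theta b+p\lambda b+p(1-\lambda)(x_1+x_2)\big]\ge(1-a)x_1+a\rho\min\{x_1+x_2,b\},$$
which is at least the right side.

If $b=n$, then $f_1+f_2\le\lambda n$ gives
$$b-U_\lambda(f_1)\ge\frac{\lambda n-f_1}{q+p\lambda}\ge f_2.$$
For $c=1$ and $\phi=0$, the left side of (3) is therefore at least $x_1+ax_2$, which is at least the right side. ∎

The second shows that the order $b^{-1/2}$ in Theorem 1 cannot be improved.

**Proposition 4.** *Fix $a$ and $p$. As $b\to\infty$ with $n\ge2b^2$, the competitive ratio of Algorithm 1 is $\rho-\Theta(b^{-1/2})$.*

*Proof.* Theorem 1 gives the lower bound. For the upper bound, take $n-b$ low customers followed by $b$ high ones, so that $\mathrm{OPT}=b$. Let $X\sim\mathrm{Bin}(b,p)$ count the high customers in $S$.

Some customer is rejected in one of the $b+1$ periods $n-2b,\dots,n-b$. In that period $p\lambda b\ge pb-1$, and at most $X$ high customers have arrived. If stock remains, both rules failed, so
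$$y\ge\theta b+(pb-X)^+-3.$$
If no stock remains, then $y\ge b-X$, which implies the same bound unless $X>(1-\theta)b$. Since $p<1-\theta$, that event has probability $O(1/b)$ by Chebyshev's inequality. Hence
$$\mathbb E[\mathrm{ALG}]\le b-(1-a)\,\mathbb Ey\le\rho b-(1-a)\,\mathbb E(pb-X)^++O(1).$$
By the central limit theorem, $\mathbb E(pb-X)^+=\Omega(\sqrt b)$. ∎
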